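\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SO}{SO}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Lie}{\mathcal{L}}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{Conservation Laws and Symmetries of the Ricci Flow\\ and Other Parabolic Flows of Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I classify the local conservation laws and the generalized symmetries of the Ricci flow in every dimension $n\ge 3$. Their differential order is arbitrary, and they are not assumed to be polynomial or covariant. All conservation laws are trivial, and the only symmetries are diffeomorphisms, time translation and parabolic scaling. This is a special case of a theorem about a class of parabolic curvature flows of arbitrary even order: these flows have only point symmetries, and the volume is the only quantity that they can conserve. I also show that total mass is the only conservation law of the Ricci flow coupled to the conjugate heat equation.
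\end{abstract}

\noindent\emph{Key words:} Ricci flow; conservation laws; generalized symmetries; characteristic cohomology.

\noindent\emph{2020 Mathematics Subject Classification:} 53E20; 58J70; 35K55; 58A20.

\section{Introduction}

Ever since Noether, two of the basic things to know about a differential equation have been its symmetries and its conservation laws. It is often easy to exhibit some. It is harder to prove that a list is complete, because both may involve derivatives of any order. Vinogradov's $\mathcal C$-spectral sequence~\cite{Vinogradov} and the characteristic cohomology of Bryant and Griffiths~\cite{BG1} reduce the question for conservation laws to a linear equation on an infinite jet space, whose leading part is governed by the symbol.

For parabolic equations the symbol is very restrictive. Conservation laws of a scalar second-order evolutionary parabolic equation depend on at most second derivatives. This was proved by Bryant and Griffiths~\cite{BG2} in one space variable, by Clelland~\cite{Clelland} in two, and by McMillan~\cite{McMillan} in general. For systems, Igonin~\cite{Igonin} bounded the order of conservation laws of an even-order evolution equation whenever no two eigenvalues of its symbol add up to zero.

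Hamilton's Ricci flow~\cite{Hamilton},
\[
 \partial_t g=-2\Ric ,
\]
escapes these theorems, since diffeomorphism invariance makes zero an eigenvalue of its symbol. On surfaces, the flow has a zero curvature representation, described by Bakas~\cite{Bakas}, and in conformal gauge it has infinitely many conservation laws~\cite{Cimpoiasu}. In higher dimensions, L\'opez, Dimas and Bozhkov~\cite{LDB} determined its point symmetries. To my knowledge, neither its conservation laws nor its higher symmetries have been determined in any dimension $n\ge3$. The corresponding problem for the four-dimensional vacuum Einstein equations was solved by Anderson and Torre~\cite{TA,AT}.

In this paper, I solve both problems for the Ricci flow in all dimensions $n\ge3$. The proofs apply equally to a class of curvature flows of any even order, which I call \emph{admissible}. It includes the parabolic Ricci--Bourguignon flows, the gradient flow of $\int|\Rm|^2$, and the modified Bach and ambient obstruction flows.

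There are two difficulties. The first is the kernel of the symbol, on which parabolicity gives no information. Here I show that a local quantity whose symbol is supported on this kernel produces a polynomial on the cotangent space that is constant in time and vanishes on the complex null cone of $g$. The flow moves the null cone, so the polynomial is zero. The second difficulty is that the symbol alone does not bound the order of a symmetry. For this I pass to the second variation of the symmetry equation and evaluate it on resonant pairs of covectors.

Several of the tools are borrowed. Filtering by weight and using the parabolic sign to cancel the top term is the method of~\cite{BG2,Igonin,McMillan}. The separation of symmetries into a natural part and a diffeomorphism part follows the pattern of~\cite{AT}. Multilinear symbols are a standard tool for scalar evolution equations~\cite{SW}, and resonances were used as obstructions to integrability by Zakharov and Schulman~\cite{ZS}. The limit that I use to see that the resonant interaction is non-zero is analogous to Weinberg's soft graviton limit~\cite{Weinberg}.

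Section~\ref{sec:background} defines admissible flows and diagonalizes their symbol. Sections~\ref{sec:cohomology} and~\ref{sec:weight} recall the equations to be solved and set up the weight filtration. Section~\ref{sec:first} contains the null cone argument.

In Sections~\ref{sec:laws} and~\ref{sec:symmetries}, I prove Theorems~\ref{thm:laws} and~\ref{thm:symmetries}, which can be summarized as follows.

\begin{Theorem}
In dimension $n\ge3$, every generalized symmetry of an admissible flow is a point symmetry. Up to scale and trivial laws, the flow has at most one conservation law, and its density is $e^{-\kappa t}\sqrt{\det g}$ for a constant $\kappa$.
\end{Theorem}

For the Ricci flow itself, the answer is the following.

\begin{Theorem}\label{thm:ricci}
In dimension $n\ge3$, every local conservation law of the Ricci flow is trivial. Every generalized symmetry has the form
\[
 \Lie_Xg+c_1\Ric+c_2(g+2t\Ric),
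\]
where $X=X(x)$ is a vector field and $c_1,c_2$ are constants.
\end{Theorem}

Thus the Ricci flow fails both of the usual local tests of integrability. Another consequence is that an integral of a local density that is constant along all Ricci flows on a closed manifold does not depend on the metric at all (Corollary~\ref{cor:global}).

Perelman~\cite{Perelman} enlarged the supply of useful integrals by adjoining a solution $e^{-f}$ of the conjugate heat equation. In Section~\ref{sec:perelman}, I prove Theorem~\ref{thm:perelman}, which says that the enlarged system conserves only the obvious quantity.

\begin{Theorem}
In dimension $n\ge3$, the mass $\int e^{-f}\,\mathrm{d}V$ is the only local conservation law of the Ricci flow coupled to the conjugate heat equation.
\end{Theorem}

\section{Background}\label{sec:background}

Throughout, $n\ge3$, metrics are Riemannian, repeated indices are summed, and $\sqrt g=\sqrt{\det g}$. The scalar curvature is $R$.

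A contraction of a product of copies of $g$, $g^{-1}$ and $\nabla^{j_1}\Rm,\dots,\nabla^{j_l}\Rm$ has \emph{weight} $\sum(j_i+2)$. In coordinates it is a polynomial in the derivatives of $g$, with coefficients depending on $g$, and the weight is the total number of derivatives in each monomial.

\begin{Definition}\label{def:admissible}
Let $m\ge2$ be even. A flow $\partial_tg=F$ is \emph{admissible of order $m$} if
\[
 F=a\,\Delta^{m/2-1}\Ric+b\,\big(\Delta^{m/2-1}R\big)g+c\,\nabla^2\Delta^{m/2-2}R+\widetilde F
\]
for constants $a,b,c$, with $c=0$ if $m=2$, and the following conditions hold.
\begin{enumerate}
\item $\widetilde F$ is a symmetric 2-tensor that is a constant linear combination of contractions as above. Each has weight less than $m$, or has weight $m$ and at least two curvature factors.
\item $a\big(a+2(n-1)b\big)>0$.
\item $a+nb+c\neq0$.
\end{enumerate}
\end{Definition}

Condition 2 says that the flow is parabolic modulo diffeomorphisms in one of the two time directions. Condition 3 says that $\tr F$ has order exactly $m$. It follows from condition 2 when $m=2$, and also when $F$ is divergence free, since then $a/2+b+c=0$.

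\begin{Example}
The flow $\partial_tg=-2\Ric+bRg$ is admissible for $b<1/(n-1)$. So is the gradient flow of $\int|\Rm|^2$~\cite{Streets}, for which $b=0$ and $c=-a/2$. Bahuaud and Helliwell~\cite{BH} studied the flows by $\pm\Delta^{j}\Ric$ and by
\[
 \mathcal O_n+c_n(-1)^{n/2}\big(\Delta^{n/2-1}R\big)g,\qquad c_n>0,
\]
where $\mathcal O_n$ is the ambient obstruction tensor in even dimension $n\ge4$. These are admissible too.
\end{Example}

Let $P$ be the linearization of $F$. Its symbol $\sigma_\xi$ is obtained from its terms of order $m$ by replacing $\partial_i$ with $\xi_i$. Write $\xi\odot v=\xi\otimes v+v\otimes\xi$, and use $g$ to form contractions. The symbols of the linearizations of $\Ric$ and $R$ are
\begin{equation}\label{eq:curvature symbols}
 h\mapsto-\tfrac12\big(|\xi|^2h-\xi\odot h(\xi,\cdot)+(\tr h)\,\xi\otimes\xi\big),
 \qquad r_\xi(h)=h(\xi,\xi)-|\xi|^2\tr h .
\end{equation}
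The operator $KY=\Lie_Yg$ on vector fields has symbol $K_\xi Y=\xi\odot Y^\flat$, which is injective for $\xi\ne0$. Put
\[
 \mu_T=-\frac a2,\qquad \mu_N=-\frac a2-(n-1)b,\qquad \nu=-\frac{(n-2)a}2-(n-1)c .
\]
Conditions 2 and 3 are then equivalent to
\begin{equation}\label{eq:conditions}
 \mu_T\mu_N>0,\qquad n\mu_N+\nu\ne0 .
\end{equation}

\begin{Lemma}\label{lem:eigenspaces}
For real $\xi\neq0$, the space of symmetric $2$-tensors is the direct sum of
\[
 G_\xi=\operatorname{im}K_\xi,\qquad T_\xi=\{h:\ h(\xi,\cdot)=0,\ \tr h=0\},\qquad
 N_\xi=\mathbb R\big(\mu_Ng+\nu|\xi|^{-2}\xi\otimes\xi\big).
\]
On these, $\sigma_\xi$ acts by $0$, $\mu_T|\xi|^m$ and $\mu_N|\xi|^m$ respectively.
\end{Lemma}

\begin{proof}
Restriction of tensors to $\xi^\perp$ has kernel $G_\xi$. It maps $T_\xi$ isomorphically to the trace-free tensors and $N_\xi$ to the multiples of the metric. This gives the direct sum. The term $\widetilde F$ has order less than $m$, so $\sigma$ is determined by~\eqref{eq:curvature symbols}. These formulas give the action on $G_\xi$ and $T_\xi$, and also
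\[
 \sigma_\xi g=|\xi|^m\big(\mu_Ng+\nu|\xi|^{-2}\xi\otimes\xi\big).
\]
As $\xi\otimes\xi\in G_\xi$, the action on $N_\xi$ follows.
\end{proof}

\section{The characteristic cohomology}\label{sec:cohomology}

Fix an admissible flow and local coordinates $x^i$. The equation eliminates time derivatives, so its infinite prolongation has coordinates $t$, $x^i$ and $g_{ij,I}$, where $I$ is a spatial multi-index. A \emph{tube} is an open set of the form
\[
 t\in(t_0,t_1),\qquad x\in W,\qquad |g_{ij,I}-\partial_I\bar g_{ij}(x)|<\varepsilon\quad\text{for }|I|\le l,
\]
where $W$ is a ball, $\bar g$ is a metric, and $\varepsilon$ is small enough that $g$ is positive definite. Every point has arbitrarily small neighborhoods of this form.

I fix a tube. A \emph{differential function} is a smooth function on it that depends on finitely many coordinates. It has \emph{order at most $k$} if it is independent of the $g_{ij,I}$ with $|I|>k$. Since the tube is arbitrary, the results apply to densities and symmetries that have singularities, or that are defined only under an open curvature condition.

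The total derivatives are the usual $D_i$ and
\[
 D_t=\partial_t+\sum (D_IF_{ij})\,\partial/\partial g_{ij,I}.
\]
An \emph{operator} will be a linear or multilinear operator in the $D_i$ whose coefficients are differential functions. Its arguments $h,h_i,Y$ are test fields depending on $x$ alone, and $D_t$ acts on an operator through its coefficients. The formal adjoint is denoted by $\dagger$.

For a differential function $A$, let $A'$, $A''$, $A'''$ be its successive variations with respect to $g$. Thus $P=F'$ and $D_tA=\partial_tA+A'(F)$. The chain rule gives
\begin{align}
 (D_tA)'&=D_tA'+A'P,\label{eq:first variation}\\
 (D_tA)''(h_1,h_2)&=(D_tA'')(h_1,h_2)+A''(Ph_1,h_2)+A''(h_1,Ph_2)+A'\big(F''(h_1,h_2)\big).\label{eq:second variation}
\end{align}

\begin{Definition}
A \emph{conservation law} consists of differential functions $\rho$, $J^i$ with $D_t\rho+D_iJ^i=0$. It is \emph{trivial} if $\rho=D_iA^i$ and $J^i=-D_tA^i+D_jA^{ij}$, with $A^{ij}=-A^{ji}$.
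\end{Definition}

The conservation laws modulo the trivial ones form the characteristic cohomology in degree $n$. Let $\E$ be the Euler operator with respect to $g$. I use the following standard facts~\cite[Chapter~5]{Olver}, which hold on a tube because it is star-shaped about $\bar g$.
\begin{enumerate}
\item The kernel of $\E$ consists of the total divergences $D_iA^i$.
\item If $D_iJ^i=0$, then $J^i=D_jA^{ij}$ with $A^{ij}$ skew.
\item If $Q=\E(\rho)$, then $Q'$ is formally self-adjoint.
\end{enumerate}
It follows that $\E(D_t\rho)=D_tQ+P^\dagger Q$. So $\rho$ is the density of a conservation law exactly when
\begin{equation}\label{eq:cosymmetry}
 D_tQ+P^\dagger Q=0,
\end{equation}
and the law is trivial exactly when $Q=0$. Any symmetric tensor density $Q^{ij}$ solving~\eqref{eq:cosymmetry} is called a \emph{cosymmetry}.

More generally, for $p\ge2$, an \emph{invariant $p$-form} is a $(p-1)$-linear operator $\Omega$, with values in symmetric tensor densities, such that
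\begin{equation}\label{eq:pform}
 (D_t\Omega)(h_1,\dots,h_{p-1})+\sum_i\Omega(\dots,Ph_i,\dots)+P^\dagger\Omega(h_1,\dots,h_{p-1})=0 .
\end{equation}
The term $E_1^{p,n}$ of the $\mathcal C$-spectral sequence of an evolution system consists of those that are alternating modulo divergences~\cite[Chapter~5]{KV}.

\begin{Definition}
A \emph{generalized symmetry} is a symmetric tensor $S_{ij}$ of differential functions such that $D_tS=PS$.
\end{Definition}

The bracket $\{A,B\}=A'(B)-B'(A)$ satisfies the Jacobi identity, and the symmetry equation reads $\partial_tS+\{S,F\}=0$. Hence the symmetries form a Lie algebra.

\section{The weight filtration}\label{sec:weight}

\begin{Definition}
An operator
\[
 \Omega(h_1,\dots,h_p)=\sum\Omega^{I_1\dots I_p}(D_{I_1}h_1,\dots,D_{I_p}h_p)
\]
has \emph{weight at most $d$} if only terms with $|I_1|+\dots+|I_p|\le d$ occur. Its \emph{symbol in weight $d$} is obtained from the terms of weight exactly $d$ by replacing $D_{I_j}$ with $\xi_j^{I_j}$, for independent covectors $\xi_1,\dots,\xi_p$.
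\end{Definition}

Weights add under composition and symbols compose, the output of an inner operator carrying the sum of its covectors. If an operator is paired with one more test field and derivatives are moved off that field by parts, then the field carries the covector $-\sum\xi_j$.

The derivation $D_t$ does not raise weight. It acts on a symbol through the coefficients, the coordinate components $\xi_i$ being constants. By Definition~\ref{def:admissible}, every variation of $F$ has weight at most $m$. This remains so if a differential function is substituted for one of the arguments.

A tensor or tensor density $A$ of differential functions is \emph{natural} if
\begin{equation}\label{eq:natural}
 A'(KY)=\Lie_YA\qquad\text{for all vector fields }Y,
\end{equation}
where $\Lie_Y$ is computed with total derivatives. The tensor $F$ is natural, and $(D_tK)Y=\Lie_YF$, so
\begin{equation}\label{eq:K}
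 D_tK=PK .
\end{equation}

\begin{Lemma}\label{lem:natural}
Let $A$ be natural and of order at most $k$, and let $s$ be the symbol of $A'$ in weight $k$.
\begin{enumerate}
\item If $k=0$, then at each point $A$ is fixed by $\SO(g)$. If $A$ is also a scalar, it is a function of $t$ alone.
\item If $k\ge1$, then $s_\xi$ vanishes on $G_\xi$.
\item If $k\ge1$ and $A''$ has weight at most $d$, with $d>k$, then its symbol $\theta_{\xi,\eta}(h_1,h_2)$ in weight $d$ vanishes for $h_1\in G_\xi$.
\item If $k\ge1$ and $A''$ has weight at most $k$, then $s$ is a natural tensor of order zero.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. Take $Y$ vanishing at the given point. If $\mathrm dY$ is skew there, then $KY=0$ there, and~\eqref{eq:natural} says that $\mathrm dY$ annihilates $A$. For general $\mathrm dY$, the value of $KY$ is arbitrary, so a natural scalar is independent of $g$. Then~\eqref{eq:natural} says that it is independent of $x$.

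2. The right side of~\eqref{eq:natural} has weight at most one in $Y$. The left side has symbol $s_\xi K_\xi$ in weight $k+1\ge2$.

3. Varying~\eqref{eq:natural} gives
\begin{equation}\label{eq:natural varied}
 A''(KY,h)=\Lie_Y(A'h)-A'(\Lie_Yh).
\end{equation}
The right side has weight at most $k+1$ in $(Y,h)$. The left side has symbol $\theta_{\xi,\eta}(K_\xi Y,h)$ in weight $d+1$.

4. The hypothesis implies that the derivatives of $A$ with respect to the $k$-th order coordinates are independent of all coordinates of positive order. So $s$ has order zero. Now fix $Y$ and take the symbol of~\eqref{eq:natural varied} in weight $k$ with respect to $h$. The result is $s'(KY)=\Lie_Ys$.
\end{proof}

\section{First integrals}\label{sec:first}

The \emph{null cone} at a point of the tube is the set of complex covectors with $g^{ij}\xi_i\xi_j=0$.

\begin{Lemma}\label{lem:cone}
Let $p(\xi)$ be a polynomial whose coefficients are differential functions. If $D_tp=0$, and $p$ vanishes on the null cone at every point, then $p=0$.
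\end{Lemma}

\begin{proof}
Put $q=g^{ij}\xi_i\xi_j$. As $n\ge3$, it is irreducible over $\mathbb C$, so $q$ divides $p$ at each point. Since $g^{11}>0$, division by $q$ as a polynomial in $\xi_1$ gives a quotient and a remainder with smooth coefficients.

Suppose that $p=q^jw$ with $j\ge1$. Then
\[
 0=D_tp=q^{j-1}\big(j\,w\,D_tq+q\,D_tw\big),\qquad D_tq=-F(\xi,\xi).
\]
So $q$ divides $w$ at every point where $F$ is not a multiple of $g$. These points are dense. Indeed, the trace-free part of $F$ is affine in the derivatives of order $m$, and its linear part is non-zero because $\mu_T\neq0$. By continuity of the remainder, $q$ divides $w$ everywhere. Thus $p$ is divisible by all powers of $q$.
\end{proof}

\begin{Proposition}\label{prop:autonomous}
Let $\ell$ be a linear operator from symmetric $2$-tensors to functions. If $D_t\ell+\ell P=0$, then $\ell=0$.
\end{Proposition}

\begin{proof}
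Let $\ell$ have weight at most $k$, with symbol $s$ in that weight. It suffices to show that $s=0$. In weight $k+m$ the equation gives $s_\xi\sigma_\xi=0$, so
\begin{equation}\label{eq:s kills}
 s_\xi\big|_{T_\xi\oplus N_\xi}=0\qquad\text{for real }\xi\ne0.
\end{equation}
By~\eqref{eq:K}, $D_t(\ell K)=0$. Hence the polynomials $\beta_j(\xi)$ defined by $s_\xi(K_\xi Y)=\beta_jY^j$ satisfy $D_t\beta_j=0$.

Consider the $n+1$ functionals $h\mapsto\tr h$ and $h\mapsto h(\xi,\partial_j)$. They are independent for every complex $\xi\ne0$, because a tensor $\xi\odot v$ has rank at most $2<n$ and so is not a non-zero multiple of $g$. For real $\xi$, the functional $s_\xi$ lies in their span, by~\eqref{eq:s kills}. This is expressed by the vanishing of minors that are polynomial in $\xi$, so it holds for complex $\xi\ne0$ as well.

If $\xi$ is null and $\xi(Y)=0$, all $n+1$ functionals vanish on $K_\xi Y$, so $\beta_jY^j=0$. Thus the polynomials $\beta_i\xi_j-\beta_j\xi_i$ vanish on the null cone. They are killed by $D_t$, so they are zero by Lemma~\ref{lem:cone}. Therefore
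\[
 \beta_j=2\varphi\,\xi_j
\]
for a polynomial $\varphi$ with $D_t\varphi=0$.

I claim that
\begin{equation}\label{eq:s formula}
 (n-1)\mu_N|\xi|^2s_\xi(h)=\varphi\,\big[(n\mu_N+\nu)\,h(\xi,\xi)-(\mu_N+\nu)|\xi|^2\tr h\big].
\end{equation}
For real $\xi\ne0$, both sides vanish on $T_\xi\oplus N_\xi$. On $h=K_\xi Y$, both sides equal $2(n-1)\mu_N|\xi|^2\varphi\,\xi(Y)$. So~\eqref{eq:s formula} is an identity of polynomials. Evaluate it on the null cone and use $n\mu_N+\nu\ne0$ to see that $\varphi$ vanishes there. By Lemma~\ref{lem:cone}, $\varphi=0$, and then $s=0$.
\end{proof}

\begin{Corollary}\label{cor:first integrals}
A differential function $A$ with $D_tA=0$ is a function of $x$ alone.
\end{Corollary}

\begin{proof}
By~\eqref{eq:first variation} and Proposition~\ref{prop:autonomous}, $A'=0$. Then $\partial_tA=D_tA=0$.
\end{proof}

\section{Conservation laws of admissible flows}\label{sec:laws}

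All non-zero eigenvalues of $\sigma$ have the same sign, by~\eqref{eq:conditions}. This has the following consequence.

\begin{Lemma}\label{lem:sign}
Let $\xi_1,\dots,\xi_p$ be non-zero real covectors, and let $\omega$ be a $p$-linear form on symmetric $2$-tensors with
\[
 \sum_i\omega(h_1,\dots,\sigma_{\xi_i}h_i,\dots,h_p)=0 .
\]
Then $\omega$ vanishes whenever some $h_i$ lies in $T_{\xi_i}\oplus N_{\xi_i}$.
\end{Lemma}

\begin{proof}
Take each $h_i$ in one of the summands of Lemma~\ref{lem:eigenspaces}. The sum of the eigenvalues is non-zero unless every $h_i$ lies in $G_{\xi_i}$.
\end{proof}

\begin{Theorem}\label{thm:laws}
Consider an admissible flow in dimension $n\ge3$. Suppose that there is a constant $\kappa$ such that $(\tr F-2\kappa)\sqrt g$ is a total divergence. Then the cosymmetries are the constant multiples of $e^{-\kappa t}\sqrt g\,g^{ij}$, and the conservation laws modulo trivial ones are spanned by a law with density $e^{-\kappa t}\sqrt g$. If there is no such constant, every cosymmetry is zero and every conservation law is trivial.
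\end{Theorem}

\begin{proof}
Let $Q$ be a cosymmetry. By~\eqref{eq:K} and~\eqref{eq:cosymmetry},
\[
 D_t(K^\dagger Q)=K^\dagger(P^\dagger Q+D_tQ)=0 .
\]
So, by Corollary~\ref{cor:first integrals}, there are functions $z_l(x)$ with
\begin{equation}\label{eq:divergence}
 (K^\dagger Q)_l=Q^{ij}g_{ij,l}-2D_i\big(Q^{ij}g_{jl}\big)=z_l(x).
\end{equation}

Suppose that $Q$ has order at most $k$, with $k\ge1$. Let $\omega_\xi(h_1,h_2)$ be the symbol of $Q'(h_1)$ in weight $k$, paired with $h_2$. The variation of~\eqref{eq:cosymmetry} is
\[
 D_tQ'+Q'P+P^\dagger Q'+H=0,
\]
where $H(h_1)\cdot h_2$ equals $Q\cdot F''(h_1,h_2)$ modulo divergences. So $H$ has weight at most $m$. Since $\sigma$ is even in $\xi$, the terms of weight $k+m$ give
\begin{equation}\label{eq:lyapunov}
 \omega_\xi(\sigma_\xi h_1,h_2)+\omega_\xi(h_1,\sigma_\xi h_2)=0 .
\end{equation}
By Lemma~\ref{lem:sign}, $\omega_\xi$ vanishes for $h_2\in T_\xi\oplus N_\xi$. The variation of~\eqref{eq:divergence} shows that $K^\dagger Q'$ has weight at most one. Its symbol in weight $k+1$ is therefore zero, which says that $\omega_\xi$ vanishes for $h_2\in G_\xi$. Thus $\omega=0$, and $Q$ has order at most $k-1$. By induction, $Q=Q(t,x,g)$.

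Put $Z^i_l=Q^{ij}g_{jl}$. The terms of~\eqref{eq:divergence} containing first derivatives of $g$ give
\[
 2\,(Z^i_l)'(h)=\delta^i_l\,Q^{jk}h_{jk}.
\]
Hence the trace-free part of the endomorphism $Z$ is independent of $g$. It is self-adjoint for an open set of metrics $g$, so it is zero. Thus $Q^{ij}=\psi g^{ij}$ with $2\psi'(h)=\psi\tr h$, that is, $\psi=\lambda(t,x)\sqrt g$. Now~\eqref{eq:divergence} reads $-2\sqrt g\,\partial_l\lambda=z_l(x)$, which forces $\partial_l\lambda=0$.

So $Q=\E\big(2\lambda(t)\sqrt g\big)$, and~\eqref{eq:cosymmetry} becomes
\[
 2\dot\lambda\,\E(\sqrt g)+\lambda\,\E\big((\tr F)\sqrt g\big)=0 .
\]
If $\lambda$ is non-zero at some time, then $\E((\tr F)\sqrt g)=2\kappa\,\E(\sqrt g)$ for a constant $\kappa$. When such a constant exists, the equation reduces to $\dot\lambda=-\kappa\lambda$. The statements about conservation laws follow from Section~\ref{sec:cohomology}.
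\end{proof}

For $m=2$, the trace of $F$ is $(a+nb)R$ plus a constant, and
\[
 \E(R\sqrt g)=-\big(\Ric^{ij}-\tfrac12Rg^{ij}\big)\sqrt g
\]
depends on second derivatives when $n\ge3$. So no second-order admissible flow has a non-trivial conservation law. This proves the first half of Theorem~\ref{thm:ricci}. The other case of Theorem~\ref{thm:laws} does occur: for the modified obstruction flows, $\tr F$ is a multiple of $\Delta^{n/2-1}R$, and the volume is conserved.

\begin{Corollary}\label{cor:global}
Let $M$ be a closed manifold of dimension at least three, and let $\rho$ be a density on $M$ depending smoothly on $t$, the point, and a finite jet of the metric. If $\int_M\rho$ is constant along every Ricci flow, then it is independent of $t$ and of the metric.
\end{Corollary}

\begin{proof}
A Ricci flow can be started from any metric at any time~\cite{Hamilton}, so $\int_MD_t\rho=0$ for all $t$ and $g$. Varying $g$ gives $\E(D_t\rho)=0$. Thus $\E(\rho)$ is a cosymmetry, and so is zero. The space of metrics is convex, so the integral is independent of $g$. It is then independent of $t$ by hypothesis.
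\end{proof}

The rest of the same row of the $\mathcal C$-spectral sequence also vanishes.

\begin{Theorem}
An admissible flow has no non-zero invariant $p$-form with $p\ge2$. In particular $E_1^{p,n}=0$ for $p\ge2$, and the flow has no non-zero local presymplectic structure.
\end{Theorem}

\begin{proof}
Let $\Omega$ satisfy~\eqref{eq:pform}. Pair its top symbol with a further argument $h_p$, carrying $\xi_p=-\xi_1-\dots-\xi_{p-1}$, to get a $p$-linear form $\omega$. For generic covectors, the top part of~\eqref{eq:pform} is the hypothesis of Lemma~\ref{lem:sign}. So it suffices to show that $\omega$ vanishes when each $h_i$ lies in $G_{\xi_i}$.

For fixed vector fields $Y_1,\dots,Y_{p-2}$, the operator
\[
 \ell(h)=K^\dagger\Omega(KY_1,\dots,KY_{p-2},h)
\]
satisfies $D_t\ell+\ell P=0$, by~\eqref{eq:K} and~\eqref{eq:pform}. It is zero by Proposition~\ref{prop:autonomous}. The vanishing of its top symbol, as an operator in $Y_1,\dots,Y_{p-2},h$, gives the claim.
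\end{proof}

\begin{Remark}
The hypothesis $n\ge3$ is necessary. On a surface the Ricci flow is $\partial_tg=-Rg$, so every function of the jet of $g/\sqrt g$ is a conserved density. Condition 3 of Definition~\ref{def:admissible} cannot be dropped either. The tensor $F=\Delta\Ric-\nabla^2R$ satisfies conditions 1 and 2 and is trace free, so its flow conserves every function of $x$ and $\sqrt g$.
\end{Remark}

\section{Symmetries of admissible flows}\label{sec:symmetries}

The first step is a reduction to natural symmetries.

\begin{Lemma}\label{lem:gauge}
Let $C$ be a linear operator from vector fields to symmetric $2$-tensors, with $D_tC=PC$. Then $C=KB$, where $B$ is a differential operator on vector fields whose coefficients depend on $x$ alone.
\end{Lemma}

\begin{proof}
For any operator $B$ on vector fields, \eqref{eq:K} gives
\begin{equation}\label{eq:KB}
 D_t(KB)-PKB=K\,D_tB .
\end{equation}
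I show by induction on the weight that any $C$ with $D_tC-PC=KB_1$, for some operator $B_1$, has the form $KB$.

Let $C$ have weight at most $j$, with symbol $u_\xi$. Then $KB_1$ has weight at most $j+m$. As $K_\xi$ is injective, $B_1$ has weight at most $j+m-1$. The terms of weight $j+m$ show that $\sigma_\xi u_\xi Y\in G_\xi$. By Lemma~\ref{lem:eigenspaces}, for real $\xi\ne0$,
\[
 u_\xi Y=\xi\odot v
\]
for some covector $v$. The diagonal entry $(u_\xi Y)_{ii}=2\xi_iv_i$, with no sum, is a polynomial in $\xi$ that vanishes on $\xi_i=0$. So $v_i$ is a polynomial of degree $j-1$ with smooth coefficients, and is zero if $j=0$. Let $B_0$ be an operator with symbol $Y\mapsto v^\sharp$. Then $C-KB_0$ has lower weight, and it satisfies the induction hypothesis by~\eqref{eq:KB}.

Thus $C=KB$. If $D_tC=PC$, then $K\,D_tB=0$ by~\eqref{eq:KB}, and so $D_tB=0$. Apply Corollary~\ref{cor:first integrals} to the coefficients of $B$.
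\end{proof}

\begin{Proposition}\label{prop:reduction}
For every generalized symmetry $S$, there is a vector field $X(x)$ such that $S-\Lie_Xg$ is a natural symmetry.
\end{Proposition}

\begin{proof}
Each $KY$ is a symmetry, by~\eqref{eq:K}. The map $Y\mapsto KY$ is injective, and $\{KY_1,KY_2\}=K[Y_1,Y_2]$. The operator
\[
 CY=\{S,KY\}=S'(KY)-\Lie_YS
\]
takes values in symmetries, so $D_tC=PC$. By Lemma~\ref{lem:gauge}, $\{S,KY\}=K(BY)$, where $B$ maps vector fields on $W$ to vector fields on $W$. The Jacobi identity gives
\[
 B[Y_1,Y_2]=[BY_1,Y_2]+[Y_1,BY_2].
\]
By a theorem of Takens~\cite{Takens}, every derivation of the Lie algebra of smooth vector fields on a manifold is inner. So $B=[X,\cdot\,]$ for some $X$. Then $\{S-KX,KY\}=0$ for all $Y$, which is~\eqref{eq:natural}.
\end{proof}

The next proposition bounds the order. The inhomogeneous term is included for use in an induction.

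\begin{Proposition}\label{prop:resonance}
Let $S$ be a natural symmetric $2$-tensor of order at most $k$, with $k\ge1$. Suppose that
\begin{equation}\label{eq:inhomogeneous}
 D_tS-PS=\phi(t)F
\end{equation}
for some function $\phi$, and let $s$ be the symbol of $S'$ in weight $k$. If $k\neq m$, then $s=0$. If $k=m$, then $s=\lambda(t)\sigma$ for some function $\lambda$.
\end{Proposition}

\begin{proof}
The first variation of~\eqref{eq:inhomogeneous} is $D_tS'+S'P-PS'=F''(S,\cdot)+\phi P$. In weight $k+m$ it gives
\begin{equation}\label{eq:commute}
 s_\xi\sigma_\xi=\sigma_\xi s_\xi .
\end{equation}
By~\eqref{eq:second variation}, the second variation is
\begin{multline}\label{eq:S second}
 S''(Ph_1,h_2)+S''(h_1,Ph_2)-PS''(h_1,h_2)\\
 +S'F''(h_1,h_2)-F''(S'h_1,h_2)-F''(h_1,S'h_2)\\
 =-(D_tS'')(h_1,h_2)+F'''(S,h_1,h_2)+\phi F''(h_1,h_2).
\end{multline}
The second line has weight at most $k+m$, and the last two terms have weight at most $m$.

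\emph{Step 1: $S''$ has weight at most $k$.} Suppose that it has weight at most $d$, with $d>k$, and let $\theta$ be its symbol in weight $d$. Only the first line of~\eqref{eq:S second} reaches weight $d+m$, so
\[
 \theta_{\xi,\eta}(\sigma_\xi h_1,h_2)+\theta_{\xi,\eta}(h_1,\sigma_\eta h_2)=\sigma_{\xi+\eta}\,\theta_{\xi,\eta}(h_1,h_2).
\]
Let $h_1$ and $h_2$ be eigenvectors with eigenvalues $\mu|\xi|^m$ and $\mu'|\eta|^m$, where $\mu\ne0$. The polynomials $|\xi|^m$, $|\eta|^m$ and $|\xi+\eta|^m$ are linearly independent. So for generic $(\xi,\eta)$, the number $\mu|\xi|^m+\mu'|\eta|^m$ is not an eigenvalue of $\sigma_{\xi+\eta}$, and $\theta_{\xi,\eta}(h_1,h_2)=0$. For $h_1\in G_\xi$, the same conclusion holds by Lemma~\ref{lem:natural}(3). Hence $\theta=0$, and the claim follows by induction on $d$.

\emph{Step 2: $s$ is diagonal.} By Step 1 and Lemma~\ref{lem:natural}, $s$ is a natural tensor of order zero, is fixed by $\SO(g)$, and vanishes on $G_\xi$. By~\eqref{eq:commute}, $s_\xi$ preserves $T_\xi\oplus N_\xi$.

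Fix a point of the tube and complexify. Under the stabilizer $\SO(n-1)$ of $\xi$, the space $T_\xi\oplus N_\xi$ is a sum of pairwise inequivalent irreducible modules $E^\alpha_\xi$. These are $N_\xi$ and $T_\xi$ when $n\ge4$. When $n=3$, the space $T_\xi$ splits further into two lines. Label the modules compatibly with the action of $\SO(g)$ and with positive scaling of $\xi$. By Schur's lemma, there are numbers $\lambda_\alpha\in\mathbb C$, independent of $\xi$, such that
\[
 s_\xi=\lambda_\alpha|\xi|^k,\qquad \sigma_\xi=\mu_\alpha|\xi|^m\qquad\text{on }E^\alpha_\xi,
\]
where $\mu_\alpha\in\{\mu_T,\mu_N\}$. Let $\Pi^\alpha_\xi$ be the projection onto $E_\xi^\alpha$ along $G_\xi$ and the other summands. It depends smoothly on $g$ and on $\xi\ne0$.

\emph{Step 3: the resonance condition.} Let $\theta$ now be the symbol of $S''$ in weight $k$, and let $V$ be the symbol of $F''$ in weight $m$. Take the symbol of~\eqref{eq:S second} in weight $k+m$. Evaluate it on $h_1\in E^\alpha_\xi$ and $h_2\in E^\beta_\eta$, and apply $\Pi^\alpha_{\xi+\eta}$. This gives
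\begin{multline}\label{eq:resonance}
 \big(\mu_\alpha|\xi|^m+\mu_\beta|\eta|^m-\mu_\alpha|\xi+\eta|^m\big)\,\Pi^\alpha_{\xi+\eta}\theta_{\xi,\eta}(h_1,h_2)\\
 +\big(\lambda_\alpha|\xi+\eta|^k-\lambda_\alpha|\xi|^k-\lambda_\beta|\eta|^k\big)\,\Pi^\alpha_{\xi+\eta}V_{\xi,\eta}(h_1,h_2)=0 .
\end{multline}
I will choose the data so that the first coefficient vanishes and $\Pi^\alpha_{\xi+\eta}V_{\xi,\eta}(h_1,h_2)$ does not.

Fix $\alpha$, $\beta$, a real unit covector $e'$, and a non-zero $h_2\in E^\beta_{e'}$. As $h_2\notin G_{e'}$, there is a real unit covector $e\perp e'$ with $h_2(e,e)\neq0$. Fix also a non-zero $h\in E^\alpha_e$, and put $\tau=\mu_\beta/\mu_\alpha$. For small $\varepsilon>0$, set
\[
 \eta=\varepsilon e',\qquad \xi=\sqrt{1-y^2}\,e+y\,e',\qquad
 y=\frac{(1+\tau\varepsilon^m)^{2/m}-1-\varepsilon^2}{2\varepsilon},\qquad h_1=\Pi^\alpha_\xi h .
\]
Then $|\xi|=1$ and $|\xi+\eta|^m=1+\tau\varepsilon^m$, so the first coefficient in~\eqref{eq:resonance} vanishes. Since $y=O(\varepsilon)$,
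\[
 \Pi^\alpha_{\xi+\eta}V_{\xi,\eta}(h_1,h_2)\longrightarrow\Pi^\alpha_eV_{e,0}(h,h_2)\qquad\text{as }\varepsilon\to0 .
\]

By the definition of $V$, the map $V_{e,0}(\cdot,h_2)$ is the derivative of $\sigma_e$ with respect to $g$ in the direction $h_2$. Differentiate the identity $\sigma_e\Pi^\alpha_e=\mu_\alpha|e|_g^m\,\Pi^\alpha_e$ in this direction, and multiply on the left by $\Pi_e^\alpha$. The terms containing the derivative of $\Pi^\alpha_e$ cancel, leaving
\[
 \Pi^\alpha_eV_{e,0}(h,h_2)=-\tfrac m2\,\mu_\alpha\,h_2(e,e)\,h\neq0 .
\]
So for all small $\varepsilon>0$ the second coefficient in~\eqref{eq:resonance} vanishes:
\[
 \lambda_\alpha\big((1+\tau\varepsilon^m)^{k/m}-1\big)=\lambda_\beta\,\varepsilon^k .
\]

\emph{Step 4: conclusion.} The left side is $\frac km\tau\lambda_\alpha\varepsilon^m+O(\varepsilon^{2m})$, and $\tau\ne0$. If $k>m$, this forces $\lambda_\alpha=0$. If $k<m$, it forces $\lambda_\beta=0$. If $k=m$, it gives $\lambda_\alpha/\mu_\alpha=\lambda_\beta/\mu_\beta$. As $\alpha$ and $\beta$ are arbitrary, $s=0$ for $k\ne m$, and $s=\lambda\sigma$ for $k=m$. In the last case $s$ and $\sigma$ are natural tensors of order zero, so $\lambda$ is a natural scalar of order zero. It depends on $t$ alone by Lemma~\ref{lem:natural}(1).
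\end{proof}

Write $F=\sum_wF_w$, where $F_w$ is the part of weight $w$. In particular, $F_0=\kappa_0g$ for a constant $\kappa_0$.

\begin{Theorem}\label{thm:symmetries}
The generalized symmetries of an admissible flow in dimension $n\ge3$ are the tensors
\[
 S=\Lie_Xg+\lambda(t)F+\gamma(t)g,
\]
where $X(x)$ is an arbitrary vector field, and $\lambda$ and $\gamma$ satisfy
\begin{equation}\label{eq:ode}
 \dot\gamma+\kappa_0\dot\lambda=0,\qquad \dot\lambda+\tfrac w2\gamma=0\quad\text{for each $w>0$ with }F_w\neq0 .
\end{equation}
All of them are point symmetries. Modulo the $\Lie_Xg$, they form a space of dimension two if $F=F_m+F_0$, and of dimension one otherwise.
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:reduction}, it suffices to treat a natural symmetry $S$. Repeated use of Proposition~\ref{prop:resonance} shows that $S$ has order at most $m$, and that $S_1=S-\lambda(t)F$ has order less than $m$ for some $\lambda$. Since $D_tF=PF$, the natural tensor $S_1$ satisfies
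\[
 D_tS_1-PS_1=-\dot\lambda F .
\]
So Proposition~\ref{prop:resonance} applies again, and shows that $S_1$ has order zero. By Lemma~\ref{lem:natural}(1), $S_1=\gamma(t)g$.

When $g$ is multiplied by a constant $u>0$, the tensor $F_w$ is multiplied by $u^{1-w/2}$. Hence $Pg=\sum(1-\frac w2)F_w$, and
\[
 D_tS-PS=\dot\gamma\,g+\sum_w\big(\dot\lambda+\tfrac w2\gamma\big)F_w .
\]
Non-zero terms of different weights are linearly independent, so this vanishes exactly when~\eqref{eq:ode} holds. If two positive weights occur, then $\gamma=0$ and $\lambda$ is constant. If only the weight $m$ occurs, then~\eqref{eq:ode} is a determined linear system of two first-order equations.

Finally, $F=\partial_tg$ on solutions. So $S$ is the evolutionary form of a point transformation that combines a diffeomorphism, a reparametrization of time and a rescaling of $g$.
\end{proof}

For the Ricci flow, \eqref{eq:ode} reads $\dot\gamma=0$ and $\dot\lambda=-\gamma$. This completes the proof of Theorem~\ref{thm:ricci}.

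\section{Conservation laws of Perelman's system}\label{sec:perelman}

Now consider
\begin{equation}\label{eq:perelman}
 \partial_tg=-2\Ric,\qquad \partial_tf=-\Delta f+|\nabla f|^2-R .
\end{equation}
The definitions of Sections~\ref{sec:cohomology} and~\ref{sec:weight} apply with the pair $(g,f)$ in place of $g$. In this section $F$ is the right side of~\eqref{eq:perelman}, $P=F'$, and $KY=(\Lie_Yg,Yf)$. Equation~\eqref{eq:K} still holds, and every variation of $F$ has weight at most two.

The symbol of $K$ is $(K_\xi,0)$. If $\sigma$ is the symbol of the Ricci flow, then the symbol of $P$ is
\[
 \hat\sigma_\xi(h,u)=\big(\sigma_\xi h,\ -|\xi|^2u-r_\xi(h)\big).
\]
Identify $h$ with $(h,0)$. Then $\hat\sigma_\xi$ acts by $0$ on $G_\xi$, by $|\xi|^2$ on $T_\xi\oplus N^+_\xi$, and by $-|\xi|^2$ on $N^-$, where
\[
 N_\xi^+=\Big\{\Big(h,-\frac{r_\xi(h)}{2|\xi|^2}\Big):h\in N_\xi\Big\},\qquad N^-=\mathbb R\,(0,1).
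\]
Eigenvalues of both signs now occur, so Lemma~\ref{lem:sign} is not available.

Lemma~\ref{lem:natural} holds with the same proof, except that a natural scalar of order zero is now locally a function of $(t,f)$. Lemma~\ref{lem:cone} is unchanged. Proposition~\ref{prop:autonomous} also remains true. Indeed, $s\hat\sigma=0$ implies that $s$ vanishes on $N^-$, so that $s(h,u)=s(h)$ with $s\sigma=0$, and the rest of the proof is the same. Hence Corollary~\ref{cor:first integrals} holds too.

\begin{Theorem}\label{thm:perelman}
For $n\ge3$, the conservation laws of~\eqref{eq:perelman} modulo trivial ones are spanned by the law with density $e^{-f}\sqrt g$.
\end{Theorem}

\begin{proof}
Let $\rho$ be a conserved density and $Q=\E(\rho)$. As in the proof of Theorem~\ref{thm:laws}, $K^\dagger Q$ is a function of $x$ alone. Write $\equiv$ for equality modulo total divergences. Varying $Q\cdot KY\equiv(K^\dagger Q)\cdot Y$ in a direction $v=(h,u)$ gives
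\[
 Q'(v)\cdot KY+Q\cdot\Lie_Yv\equiv0 .
\]
Since $Q'$ is self-adjoint, this says that $Q'(KY)=\Lie_YQ$. So $Q$ is natural.

Suppose that $Q$ has order at most $k$, with $k\ge1$. Let $\omega_\xi(v_1,v_2)$ be the symbol of $Q'(v_1)$ in weight $k$, paired with $v_2$. I show that $\omega=0$.

Vary the relation $(D_tQ)\cdot v_3+Q\cdot Pv_3\equiv0$ twice, to obtain
\begin{multline}\label{eq:Q second}
 \big[Q''(Pv_1,v_2)+Q''(v_1,Pv_2)\big]\cdot v_3+Q''(v_1,v_2)\cdot Pv_3\\
 +Q'\big(F''(v_1,v_2)\big)\cdot v_3+Q'(v_1)\cdot F''(v_2,v_3)+Q'(v_2)\cdot F''(v_1,v_3)\\
 \equiv-(D_tQ'')(v_1,v_2)\cdot v_3-Q\cdot F'''(v_1,v_2,v_3).
\end{multline}
In taking symbols, $v_1$, $v_2$, $v_3$ carry the covectors $\xi$, $\eta$, $-\xi-\eta$. If $\theta$ is the top symbol of $Q''$ and the $v_i$ are eigenvectors of $\hat\sigma$, then the first line contributes
\begin{equation}\label{eq:signs}
 \big(\epsilon_1|\xi|^2+\epsilon_2|\eta|^2+\epsilon_3|\xi+\eta|^2\big)\,\theta_{\xi,\eta}(v_1,v_2)\cdot v_3,\qquad\epsilon_i\in\{0,\pm1\}.
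\end{equation}
If $\theta$ is the symbol in a weight greater than $k$, nothing else contributes in top weight. The coefficient in~\eqref{eq:signs} is generically non-zero when $\epsilon_1\ne0$, and Lemma~\ref{lem:natural}(3) covers the case $\epsilon_1=0$. So $Q''$ has weight at most $k$. By Lemma~\ref{lem:natural}, $\omega$ is fixed by $\SO(g)$ and vanishes for $v_1\in G_\xi$.

Equation~\eqref{eq:lyapunov} holds with $\hat\sigma$ in place of $\sigma$, so $\omega_\xi$ pairs only eigenspaces with opposite eigenvalues. There is no non-zero $\SO(n-1)$-invariant functional on $T_\xi$, so $T_\xi$ does not pair with $N^-$. Self-adjointness gives $\omega_\xi(v_1,v_2)=\omega_{-\xi}(v_2,v_1)$. Thus $\omega_\xi$ vanishes whenever either argument lies in $G_\xi\oplus T_\xi$, and $\omega$ is determined by its values on $N^+_\xi\times N^-$.

The functional $r_\xi$ vanishes on $G_\xi\oplus T_\xi$ and is non-zero on $N_\xi$. Hence there is a function $\lambda(\xi)$ with
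\[
 \omega_\xi\big((h,u),(0,1)\big)=\lambda(\xi)\,r_\xi(h),
\]
and it remains to show that $\lambda=0$.

Any non-zero covector can be written as $\xi+\eta$ with $\xi\perp\eta$ and both non-zero. In the part of~\eqref{eq:Q second} of weight $k+2$, take $v_1=h_1\in T_\xi$, $v_2=h_2\in T_\eta$ and $v_3=(0,1)$. The coefficient in~\eqref{eq:signs} is $|\xi|^2+|\eta|^2-|\xi+\eta|^2=0$. The terms containing $Q'(v_1)$ and $Q'(v_2)$ contribute nothing, because $\omega$ vanishes on $T$. What is left is
\begin{equation}\label{eq:lambda}
 \lambda(\xi+\eta)\;r_{\xi+\eta}\big(V_{\xi,\eta}(h_1,h_2)\big)=0,
\end{equation}
where $V$ is the symbol of $(-2\Ric)''$ in weight two.

To compute the second factor, vary Hamilton's identity $D_tR=\Delta R+2|\Ric|^2$ twice and take symbols in weight four. Let $r''$ be the symbol of $R''$ in weight two, evaluated on $(h_1,h_2)$. The terms in which $\Delta$ is varied once drop out, because $r_\xi(h_1)=r_\eta(h_2)=0$. By~\eqref{eq:second variation} and~\eqref{eq:curvature symbols},
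\[
 \big(|\xi|^2+|\eta|^2\big)r''+r_{\xi+\eta}\big(V_{\xi,\eta}(h_1,h_2)\big)
 =|\xi+\eta|^2r''+|\xi|^2|\eta|^2\langle h_1,h_2\rangle .
\]
So the second factor in~\eqref{eq:lambda} is $|\xi|^2|\eta|^2\langle h_1,h_2\rangle$. Choose orthonormal covectors $e_1,e_2,e_3$ with $e_1\parallel\xi$ and $e_2\parallel\eta$, and take $h_1=e_2^2-e_3^2$ and $h_2=e_1^2-e_3^2$. Then $\langle h_1,h_2\rangle=1$, so $\lambda=0$ and $\omega=0$.

By induction, $Q$ is natural of order zero. Locally its two components are therefore $\frac12\psi\sqrt g\,g^{ij}$ and $\chi\sqrt g$, with $\psi$ and $\chi$ functions of $(t,f)$. Self-adjointness of $Q'$ gives $\chi=\psi_f$, so $Q=\E(\psi\sqrt g)$. Now
\[
 D_t(\psi\sqrt g)\equiv\big[\psi_t+(\psi_{ff}+\psi_f)|\nabla f|^2-(\psi_f+\psi)R\big]\sqrt g .
\]
The Euler operator of this with respect to $g$ is $(\psi_f+\psi)\big(\Ric^{ij}-\frac12Rg^{ij}\big)\sqrt g$, plus terms without second derivatives of $g$. It must vanish, so $\psi_f+\psi=0$, and then $\psi_t=0$. Thus $\psi$ is a constant multiple of $e^{-f}$. The constant is the same throughout the tube, since the tube is connected.

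Conversely, the last display shows that $e^{-f}\sqrt g$ is a conserved density. It is non-trivial because $\E(e^{-f}\sqrt g)\ne0$.
\end{proof}

\end{document}
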